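\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}
\title{Flag degrees and equidissections of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Monsky's theorem on centrally symmetric polygons holds in $\R^n$ exactly when $n$ is even: in even dimensions no centrally symmetric polytope can be cut into an odd number of simplices of equal volume, while in every odd dimension some zonotope can. The zonotopes come from a general converse to the coloring arguments of Monsky and Mead. For a rational convex polytope of dimension at least $3$, the possible numbers of simplices are all but finitely many multiples of one integer, which is computed from complete flags in finite projective geometries. We also extend Mead's theorem on the cube to all unions of boxes.
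\end{abstract}

An \emph{equidissection} of a polytope is a dissection into simplices of equal volume. Monsky (\cite{Mo70}) proved that every equidissection of a square has an even number of pieces, and Mead (\cite{Me}; see also \cite{BN}) proved that for the $n$-cube the possible numbers are the multiples of $n!$. Kasimatis and Stein (\cite{KS}) took up the general problem of finding this set of numbers, the \emph{spectrum}. Most later progress has been in the plane. Odd equidissections were ruled out for centrally symmetric polygons by Monsky (\cite{Mo90}), as conjectured in \cite{St89}, and for polyominoes by Stein and Praton (\cite{St99,Pr}). Stein's conjecture (\cite{St00}) that the same holds for all balanced polygons was proved for rational dissections by Rudenko (\cite{Ru12,Ru14}) and recently in full by Krachun (\cite{Kr}). In higher dimensions the published results known to us concern particular polytopes, such as the cube and the octahedron. They leave open whether the theorem on centrally symmetric polygons extends, and whether coloring arguments find all the restrictions on a spectrum.

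This paper answers the first question completely: the theorem extends to all even dimensions and fails, even for zonotopes, in all odd dimensions (Theorem~\ref{thm:sym}). It answers the second for rational convex polytopes, up to finitely many values in each spectrum. In dimension at least $3$ the colorings find everything (Theorem~\ref{thm:main}), and in the plane their degrees do not (Proposition~\ref{prop:plane}). We also prove Mead's divisibility for every union of boxes (Theorem~\ref{thm:boxes}).

The method shares one ingredient with Anderson's homotopy sphere representations of matroids (\cite{An}). She uses a complete flag to partition a matroid into blocks and treats each block as a single coordinate. This attaches a sphere to every matroid, orientable or not. We use such partitions both over $\R$ and in characteristic $p$. Taken one at a time, the partitions in characteristic $p$ are the colorings of Monsky and Mead (see also \cite{HS,Ru12}). Taken all together, they determine a homology class, and the Hurewicz theorem turns the vanishing of this class into a dissection.

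\section{Matroids background}

Our matroids have no loops and have rank $n+1$, but they may be infinite. The main examples are the affine space $K^n$ and the projective space $\PP^n(K)$ over a field $K$, whose flats are the affine and the projective subspaces.

\begin{defn}
A \textbf{complete flag} $\Ff$ in a matroid $M$ is a chain of flats $F_0\subset\cdots\subset F_n$ in which $F_i$ has rank $i+1$. The elements of the block $F_i\setminus F_{i-1}$, where $F_{-1}=\emptyset$, are said to have \textbf{color} $i$.
\end{defn}

In \cite{An} it is the coatoms that are partitioned. For a projective space the two versions are exchanged by duality, and we will use both.

\begin{nota}
A \textbf{chain} on $M$ is an oriented simplicial chain of the full simplex on the elements of $M$. We write $G(M)$ for the group of $n$-chains, modulo boundaries and modulo the simplices $[x_0,\dots,x_n]$ with dependent vertices.
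\end{nota}

\begin{defn}
The \textbf{flag degree} $\deg_\Ff[x_0,\dots,x_n]$ is $\sign(\sigma)$ if $\sigma$ is a permutation and each $x_i$ has color $\sigma(i)$. It is $0$ if two vertices have the same color.
\end{defn}

The coloring is a simplicial map to an $n$-simplex, so $\deg_\Ff$ vanishes on boundaries. Elements of distinct colors are independent. Thus $\deg_\Ff$ is a homomorphism $G(M)\to\Z$. The next fact is classical, and we include the short proof.

\begin{prop}[cf.\ \cite{Bj,OS}]\label{prop:flags}
If $z\in G(M)$ and $\deg_\Ff z=0$ for every complete flag $\Ff$, then $z=0$.
\end{prop}

\begin{proof}
Represent $z$ by a chain on a finite set $E$, and number the elements of $E$. The \emph{weight} of a subset is the sum of its numbers. Call a basis $x_0<\dots<x_n$ \emph{reduced} if each $x_i$ is the least element of $E$ in the span of $x_i,\dots,x_n$. Suppose instead that some $y<x_i$ lies in this span. The relation $\partial[y,x_0,\dots,x_n]=0$ expresses $[x_0,\dots,x_n]$ through the simplices in which $y$ replaces some $x_j$. These are dependent if $j<i$ and have smaller weight if $j\geq i$. Hence $z$ is a combination of reduced bases.

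If this combination is not empty, let $B=\{x_0<\dots<x_n\}$ be a basis of largest weight in it, and let $F_j$ be the span of $x_{n-j},\dots,x_n$. Then $B$ consists of the least element of $E$ of each color. Any other basis in $E$ with nonzero degree has larger weight. So $\deg_\Ff z$ is, up to sign, the coefficient of $B$, a contradiction.
\end{proof}

\section{Polytopes and their reductions}

A \textbf{polytope} is a finite union of $n$-simplices in $\R^n$. It is not assumed to be convex unless we say so, and dissections need not be face-to-face. In this section $K$ is $\Q$ or $\R$.

We write $\det[x_0,\dots,x_n]=\det(x_1-x_0,\dots,x_n-x_0)$. This defines a homomorphism $G(K^n)\to K$. For an $n$-chain $z=\sum c_is_i$, put $\one_z=\sum c_i\sign(\det s_i)\one_{\conv s_i}$.

\begin{lemma}\label{lem:real}
If $\one_z=0$ almost everywhere, then $z=0$ in $G(K^n)$.
\end{lemma}

\begin{proof}
Let $\Ff$ be a complete flag. Write $F_i=x+\mathrm{span}(f_1,\dots,f_i)$, where $\det(f_1,\dots,f_n)>0$. For $\epsilon\in\{\pm1\}^n$ let $y_\epsilon=x+\sum_i\epsilon_it^if_i$. For small $t>0$ these $2^n$ points avoid any given finite set of hyperplanes. By Proposition~\ref{prop:flags} it suffices to show that, for small $t>0$,
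\begin{equation}\label{eq:cross}
\deg_\Ff z=\sum_\epsilon\epsilon_1\cdots\epsilon_n\,\one_z(y_\epsilon).
\end{equation}

We may assume that $z=[x_0,\dots,x_n]$ is a positively oriented simplex, with barycentric coordinates $\lambda_0,\dots,\lambda_n$. Put $\lambda_j$ in block $i$ if it vanishes on $F_{i-1}$ but not on $F_i$. The sign of $\lambda_j(y_\epsilon)$ is then a constant times $\epsilon_i$ if $i\geq1$, and is constant if $i=0$. So the sum vanishes unless blocks $1,\dots,n$ are all occupied. Block $0$ is always occupied, since $\sum\lambda_j=1$.

Each block $i$ contains exactly one coordinate $\lambda_{j_i}$ if and only if each $F_i$ is spanned by $x_{j_0},\dots,x_{j_i}$, that is, if and only if each $x_{j_i}$ has color $i$. In this case exactly one $y_\epsilon$ lies in the simplex. Its $\epsilon_i$ is the sign of the coefficient of $f_i$ in $x_{j_i}-x_{j_0}$. Hence the sum is $\sign\det[x_{j_0},\dots,x_{j_n}]=\deg_\Ff z$.
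\end{proof}

The points $y_\epsilon$ correspond to the facets of the cross-polytope in \cite[Sections 3 and 4]{An}, and alternating sums like (\ref{eq:cross}) go back to Hadwiger (\cite{Had}).

By Lemma~\ref{lem:real}, a polytope $P$ has a well-defined class $[P]\in G(\R^n)$, namely the sum of the positively oriented simplices of any dissection. A rational polytope has in the same way a class in $G(\Q^n)$. Linear relations among indicator functions give relations among classes. We write $D(P)=\det[P]=n!\vol(P)$.

Now fix a prime $p$ and a non-archimedean absolute value $|\cdot|$ on $K$ that extends the $p$-adic one (see Section~\ref{sec:tools}). Let $\Oo=\{x:|x|\leq1\}$, and let $\kappa$ be the residue field.

\begin{defn}
A \textbf{ball} is a set $b=\phi(\Oo^n)$, where the \textbf{chart} $\phi$ is an invertible affine map of $K^n$. Its \textbf{size} is $|b|=|\det\phi|$. The size of a simplex $s$ is $|s|=|\det s|$. If a chart of $b$ takes the standard simplex to $s$, we say that $s$ \textbf{spans} $b$.
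\end{defn}

A nondegenerate simplex spans exactly one ball. A simplex with vertices in $b$ has size at most $|b|$, with equality exactly when it spans $b$.

For $x\in K^n$, divide the vector $(1,\phi^{-1}x)$ by an entry of largest absolute value and pass to $\kappa$. This gives a point $\pi_b(x)\in\PP^n(\kappa)$, which lies in the affine part $\kappa^n$ when $x\in b$. The map $\pi_b$ takes dependent sets to dependent sets, so it induces
$$\red_b:G(K^n)\to G(\PP^n(\kappa)).$$
A change of chart composes $\red_b$ with a projective automorphism.

\begin{defn}
A class $z$ is \textbf{visible} at $b$ if $\deg_\Ff(\red_bz)\neq0$ for some complete flag $\Ff$ in $\PP^n(\kappa)$. Equivalently, $\red_bz\neq0$.
\end{defn}

\begin{lemma}\label{lem:size}
If the vertices of a simplex $s$ have independent images under $\pi_b$, then $|s|\geq|b|$, and equality implies that $s$ spans $b$.
\end{lemma}

\begin{proof}
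We may assume that $\phi$ is the identity. The vectors $(1,x_j)$ are divided by scalars $c_j$ with $|c_j|\geq1$, and the resulting determinant is a unit. So $|s|=\prod|c_j|\geq1$, with equality only if all $x_j\in\Oo^n$.
\end{proof}

Lemma~\ref{lem:size} is the usual obstruction: a polytope that is visible at a large ball cannot be cut into small simplices. Over $\Q$ it has a converse for signed dissections.

\begin{nota}
For $\delta>0$, let $G_\delta\subset G(\Q^n)$ be the subgroup generated by the simplices of size at most $\delta$.
\end{nota}

\begin{prop}\label{prop:criterion}
Let $K=\Q$.
\begin{enumerate}
\item If $z$ is a chain with all vertices in $b$ and $\red_bz=0$, then $z\in G_{|b|/p}$.
\item A class lies in $G_\delta$ if and only if it is visible at no ball of size greater than $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Make $b$ into a matroid $M_b$ by calling a family of points independent if its image under $\pi_b$ is independent. Every complete flag of $M_b$ is pulled back from one of $\PP^n(\kappa)$, so $z=0$ in $G(M_b)$ by Proposition~\ref{prop:flags}. Thus $z$ is a boundary plus a combination of simplices in $b$ with dependent images. These have size at most $|b|/p$.

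(2) One direction is Lemma~\ref{lem:size}. For the other, write the class as a chain $z$ whose largest simplex has size $\eta>\delta$. For each ball $b$ of size $\eta$, let $z_b$ be the part of $z$ formed by the simplices spanning $b$. Lemma~\ref{lem:size} gives $\red_bz_b=\red_bz=0$. So $z\in G_{\eta/p}$ by (1), and we repeat.
\end{proof}

Descents of this kind, one lattice at a time, occur in \cite{AR} and \cite{Ru14}.

\section{The construction}

Throughout this section $P$ is a convex $n$-polytope with rational vertices.

For a prime $p$, let $\|P\|_p$ be the largest size of a ball in $\Q^n$ at which $[P]$ is visible. By Proposition~\ref{prop:criterion} this is the least $\delta$ with $[P]\in G_\delta$. It exists and is at least $|D(P)|_p$, because $|\det z|_p\leq\delta$ for $z\in G_\delta$. Any rational triangulation shows that $\|P\|_p=|D(P)|_p=1$ for all but finitely many $p$. Hence
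$$m(P)=\prod_p\frac{\|P\|_p}{|D(P)|_p}$$
is a positive integer. It is unchanged by invertible rational affine maps, and the proof of Proposition~\ref{prop:criterion} computes it in finitely many steps.

\medskip
\noindent{\bf Example.} Let $P=[0,1]^n$ and $b=\Oo^n$. The coordinate flag colors a nonzero vertex by the position of its last nonzero coordinate, and it gives the origin color $0$. Exactly one of the $n!$ simplices of the standard triangulation receives all the colors. So $\|P\|_p=1$ for every $p$, and $m(P)=n!$.

\begin{thm}\label{thm:main}
Let $P\subset\R^n$ be a convex $n$-polytope with rational vertices.
\begin{enumerate}
\item The number of simplices in any equidissection of $P$ is a multiple of $m(P)$.
\item If $n\geq3$, every sufficiently large multiple of $m(P)$ occurs.
\end{enumerate}
\end{thm}

The dissections in (1) may have arbitrary real vertices.

The plan for (2) is as follows. Proposition~\ref{prop:criterion} says that $\partial P$ bounds a chain of $p$-adically small simplices. We first replace this chain by a map of a triangulated ball. We then choose rational vertices that are near a true triangulation of $P$ in the real sense, and near the values of the map in the $p$-adic sense.

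\begin{lemma}\label{lem:fill}
Let $n\geq3$ and let $S$ be a finite set of primes. There is a triangulation $T$ of $P$, all of whose boundary vertices are vertices of $P$, with the following property. For each $p\in S$ there is a map $g_p$ from the vertices of $T$ to $\Q^n$ that fixes the boundary vertices and satisfies $|\det g_p(s)|_p\leq\|P\|_p$ for every $n$-simplex $s$ of $T$.
\end{lemma}

\begin{proof}
Triangulate $\partial P$ without new vertices, and call the result $B$. Let $X_p$ be the simplicial complex on the vertex set $\Q^n$ consisting of all simplices of dimension less than $n$ and all $n$-simplices of size at most $\|P\|_p$, including the degenerate ones. Then $B$ is a subcomplex of $X_p$.

Coning $B$ from an interior rational point $o$ gives a chain that represents $[P]$. Since $[P]\in G_{\|P\|_p}$, this chain differs from a chain of $X_p$ by a boundary. So the fundamental cycle of $B$ bounds in $X_p$. The $(n-1)$-skeleton of $X_p$ is that of a full simplex, so $X_p$ is $(n-2)$-connected. As $n\geq3$, the Hurewicz theorem shows that the inclusion of the sphere $B$ in $X_p$ is null-homotopic.

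Let $P'=o+\frac12(P-o)$, and for $\tau\in B$ let $\tau'$ be the corresponding simplex in $\partial P'$. We have shown that the map $\partial P'\to X_p$ taking each $\tau'$ linearly onto $\tau$ extends to $P'$. Triangulate $P'$ as the cone from $o$, and subdivide until these extensions have simplicial approximations $g_p$ for all $p\in S$. Each vertex lying in $\tau'$ is sent to a vertex of $\tau$.

Now triangulate the frusta $\conv(\tau\cup\tau')$ in order of increasing dimension, coning the boundary of each from a relatively interior point. This leaves $B$ unchanged. Let $g_p$ fix the vertices of $B$ and send the new point to a vertex of $\tau$. An $n$-simplex in a frustum is then sent to at most $n$ points, so its image has determinant $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Fix $p$. Choose a rational chart $\phi$ with $|\det\phi|_p=\|P\|_p$ and a flag in $\PP^n(\mathbb F_p)$ for which the reduction of $[P]$ has nonzero degree. Extend the absolute value to $\R$, and extend scalars in the chart and the flag. The colors of rational points do not change, so the degree is still nonzero. In an equidissection into $m$ simplices, some simplex therefore has nonzero reduction. Lemma~\ref{lem:size} gives $|D(P)/m|_p\geq\|P\|_p$. As this holds for all $p$, the integer $m(P)$ divides $m$.

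(2) Scale $P$ so that its vertices are integral, and let $d=D(P)/m(P)$. Then $|d|_p=\|P\|_p\leq1$ for all $p$, so $d$ is an integer. It suffices to triangulate $P$, for every large $k$, with all determinants in $(d/k)\Z$. Indeed, dividing one edge of each simplex into equal parts then gives $k\,m(P)$ simplices of determinant $d/k$.

Apply Lemma~\ref{lem:fill} to the set $S$ of prime divisors of $d$. Choose $\varepsilon>0$ with the following two properties.
\begin{itemize}
\item Moving each interior vertex $v$ of $T$ by less than $\varepsilon$ in each real coordinate again gives a triangulation of $P$.
\item For each $p\in S$, the inequalities $|\det g_p(s)|_p\leq|d|_p$ persist when the points $g_p(v)$ are moved $p$-adically by less than $\varepsilon$.
\end{itemize}
Choose a positive integer $N$ with $|N|_p<\varepsilon$ for all $p\in S$. By Lemma~\ref{lem:dense} there is a $q_0$ such that, for every $q\geq q_0$, some lattice $\Lambda_q=\Z^n+\Z\,a/q$ with $a\in\Z^n$ comes within less than $\varepsilon/N$ of every point of $\R^n$.

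Every large $k$ has a prime power divisor $\ell^j\geq q_0d$. Let $q$ be the quotient of $\ell^j$ by the largest power of $\ell$ dividing $d$, so that $q\geq q_0$. Let $S'=S\setminus\{\ell\}$ and $A=\Z[1/p:p\in S']$. For each interior vertex $v$, choose $y_0(v)\in A^n$ that is $p$-adically within $\varepsilon$ of $g_p(v)$ for all $p\in S'$. Then move $v$ to a point of $y_0(v)+N\Lambda_q$ within real distance $\varepsilon$ of $v$ in each coordinate. The points of $\Lambda_q$ are $p$-integral for $p\in S'$, so the new point is still $p$-adically within $\varepsilon$ of $g_p(v)$.

We obtain a triangulation of $P$ in which every determinant $\Delta$ satisfies $|\Delta|_p\leq|d|_p$ for $p\in S'$. All its vertices lie in $A^n+A\,a/q$, so multilinearity gives $\Delta\in q^{-1}A$. Hence $|\Delta|_\ell\leq|d/\ell^j|_\ell$, and $|\Delta|_p\leq1=|d|_p$ at every remaining prime. Thus $\Delta\in(d/\ell^j)\Z\subset(d/k)\Z$.
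\end{proof}

\section{Central symmetry}

Monsky's theorem in \cite{Mo90} has two natural generalizations, since a centrally symmetric convex polygon is also a zonotope, that is, a Minkowski sum of segments. Both turn out to depend only on the parity of the dimension.

\begin{thm}\label{thm:sym}
\begin{enumerate}
\item If $n$ is even, every equidissection of a centrally symmetric polytope in $\R^n$ has an even number of simplices.
\item If $n$ is odd, some zonotope in $\R^n$ has an equidissection into an odd number of simplices.
\end{enumerate}
\end{thm}

Part (1) assumes neither convexity nor rationality. The zonotopes in (2) are complicated, but a centrally symmetric example is easy to write down.

\medskip
\noindent{\bf Example.} Let $w=\frac23(1,1,1)$ and $P=\conv(\pm e_1,\pm e_2,\pm e_3,\pm w)$. This is an octahedron with caps on two opposite faces. The part of $P$ in the positive and negative orthants consists of the six tetrahedra $\pm\conv(0,e_i,e_j,w)$, each of determinant $2/3$. The rest consists of $\conv(e_1,-e_3,\pm e_2)$, $\conv(e_3,-e_2,\pm e_1)$ and $\conv(e_2,-e_1,\pm e_3)$, each of determinant $2$. Cutting these three into thirds gives $15$ tetrahedra of equal volume.

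\medskip
For the rest of this section $p=2$, and $\rho$ denotes the map $x\mapsto-x$.

\subsection{Even dimensions}

The idea is to count the simplices that span a given ball by means of a homomorphism that respects the symmetry. We build it from a rational function of the kind used by Brion (\cite{Br}).

\begin{proof}[Proof of Theorem~\ref{thm:sym}(1)]
Let $P=-P$ be equidissected, and scale so that each simplex has determinant $1$. Take $K=\R$, so that $\kappa$ has characteristic $2$. For a ball $b$ of size $1$, let $m_b$ be the number of simplices that span $b$. We will show that $m_b\equiv m_{-b}\pmod 2$, and that $m_b$ is even if $b=-b$. Summing over $b$ then proves the claim.

Let $\xi=(\xi_1,\dots,\xi_n)$ and $\tau$ be indeterminates. For $v=(t,x)\in\kappa\times\kappa^n$ put $\lambda(v)=t\tau+\xi\cdot x$, and define
$$R[v_0,\dots,v_n]=\frac{\det(v_0,\dots,v_n)}{\lambda(v_0)\cdots\lambda(v_n)}\in\kappa(\xi)(\tau).$$
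This is unchanged by rescaling any $v_i$, and it vanishes on dependent tuples. It vanishes on boundaries by Cramer's rule. So $R$ is a homomorphism on $G(\PP^n(\kappa))$.

For a monic polynomial $f\in\kappa(\xi)[\tau]$ of degree $n$, let $R_f(z)$ be the coefficient of $\tau^{-1}$ in the expansion of $fR(z)$ at $\tau=\infty$. If $v_i=(1,x_i)$ for all $i$, then $R_f[v_0,\dots,v_n]=\det[x_0,\dots,x_n]$. Choose a chart $\phi$ of $b$ with $\det\phi=1$. By Lemma~\ref{lem:size},
\begin{equation}\label{eq:count}
R_f(\red_b[P])=m_b\quad\text{in }\kappa(\xi).
\end{equation}

Since $n$ is even, $\rho$ preserves orientation, and so $\rho[P]=[P]$. Using the chart $\rho\phi$ for $-b$, we get $\red_{-b}[P]=\red_b[P]$. Hence $m_b\equiv m_{-b}\pmod2$.

Now suppose that $b=-b$. Then $\phi^{-1}\rho\phi(x)=c-x$ for some $c\in\Oo^n$. So $\pi_b\rho=\bar\rho\,\pi_b$, where $\bar\rho(t,x)=(t,x+t\bar c)$. With $\gamma=\xi\cdot\bar c$ we have $R(\bar\rho z)(\tau)=R(z)(\tau+\gamma)$. Take
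$$f=(\tau^2+\gamma\tau)^{n/2}.$$
The substitution $\tau\mapsto\tau+\gamma$ fixes $f$, and it preserves the coefficient of $\tau^{-1}$ in any expansion at infinity. Thus $R_f\circ\bar\rho=R_f$. Cutting $P$ by a hyperplane through the origin gives $[P]=Q+\rho Q$ for some class $Q$. By (\ref{eq:count}), $m_b=2R_f(\red_bQ)=0$ in $\kappa(\xi)$.
\end{proof}

\subsection{Odd dimensions}

Here $n\geq3$, all polytopes are rational, and we work in $G(\Q^n)$. We will show that, modulo small simplices, a zonotope can imitate a prism together with its mirror image.

\begin{defn}
A \textbf{product} is an $n$-dimensional Minkowski sum of simplices whose dimensions are positive and add up to $n$. It is a \textbf{cylinder} if one of its factors is a segment.
\end{defn}

A product has a staircase triangulation in which all simplices have the same volume. Their determinant is, up to sign, that of the $n$ edge vectors at a vertex. We also need two identities between indicator functions. Both remain valid after a complementary factor is added.
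\begin{enumerate}
\item[(a)] Let $w\neq 0$ be parallel to a simplex $\Delta$. Almost everywhere in the affine span of $\Delta$, we have $\one_{\Delta+w}-\one_\Delta=\sum\pm\one_{F+[0,w]}$. The sum is over the facets $F$ not parallel to $w$, and the sign is $+$ when $w$ points outward through $F$. To see this, restrict to lines parallel to $w$.
\item[(b)] The dilate $2\Delta$ of a $k$-simplex about a vertex is dissected into two translates of $\Delta$ and $k-1$ products of two simplices. To see this, cut $\{2\geq t_1\geq\dots\geq t_k\geq0\}$ by the hyperplanes $t_i=1$.
\end{enumerate}

\begin{lemma}\label{lem:cyl}
For every $\delta>0$, the class of a cylinder is congruent modulo $G_\delta$ to an integer combination of classes of parallelepipeds.
\end{lemma}

\begin{proof}
Let $H_r$ be generated by $G_\delta$ and the cylinders with at least $r$ factors. It suffices to show that $H_r=H_{r+1}$ for $2\leq r<n$. A cylinder with $r$ factors can be written $X=\Delta+[0,u]+Y$, where $\Delta$ is a simplex of dimension $k\geq2$ and $Y$ is the sum of the other factors. We write $\equiv$ for congruence modulo $H_{r+1}$.

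By (a), we have $[X+w]\equiv[X]$ whenever $w$ is parallel to $\Delta$. We claim that also $[X+u]\equiv[X]$. Let $x,y$ be two vertices of $\Delta$, let $y'=y+2^ju$, and obtain $\Delta'$ from $\Delta$ by replacing $y$ with $y'$. Put $X'=\Delta'+[0,u]+Y$ and $\Sigma=\conv(\Delta\cup\Delta')$. The only facets of the simplex $\Sigma$ not parallel to $u$ are $\Delta$ and $\Delta'$. So (a) gives
$$[X']-[X]=[\Sigma+Y+u]-[\Sigma+Y].$$
For large $j$, all translates of $\Sigma+Y$ lie in $G_\delta$. Hence $[X+w]\equiv[X'+w]$ for every $w$. Take $w=2^{-j}(y'-x)$. Then $w$ is parallel to $\Delta'$ and $w-u$ is parallel to $\Delta$, so
$$[X+u]\equiv[X+w]\equiv[X'+w]\equiv[X']\equiv[X].$$

Apply the claim to $\Delta+[0,u/2]+Y$, and then apply (b). We get
$$[X]\equiv2\,[\Delta+[0,u/2]+Y]\equiv[2\Delta+[0,u/2]+Y].$$
This step multiplies the determinant by $2^{k-1}$. Repeating it, we reach a cylinder in $G_\delta$.
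\end{proof}

Let $\iota=(-1)^n\rho$, so that $\iota[P]=[-P]$. This map preserves each $G_\delta$.

\begin{lemma}\label{lem:zono}
Let $z\neq0$ be an integer combination of classes of parallelepipeds, and let $\delta>0$. Then some zonotope $Z$ satisfies $[Z]\equiv z+\iota z$ modulo $G_\delta$.
\end{lemma}

\begin{proof}
Let $\langle x;a_1,\dots,a_{n-1}\rangle$ denote $\sign\det(x,a_1,\dots,a_{n-1})$ times the class of the pyramid with apex $0$ over the parallelepiped with center $x$ and edges $a_i$. It is $0$ when the determinant vanishes. It is a signed sum of $(n-1)!$ simplices whose vertices depend linearly on $x$ and the $a_i$.

Moving a vertex $x_0$ of a simplex to $x_0'$ changes its class by a signed sum of simplices with the edge $x_0x_0'$. Therefore a sufficiently small $2$-adic change in $x$ and the $a_i$ does not change $\langle x;a_1,\dots,a_{n-1}\rangle$ modulo $G_\delta$.

\emph{Labels.} Let $Z=\sum_e[-w_e/2,w_e/2]$, where any $n$ of the vectors $w_e$ are independent. For each set $B$ of $n-1$ indices, choose $y_B\neq0$ orthogonal to the $w_e$ with $e\in B$. The facets of $Z$ are the parallelepipeds with edges $w_B=(w_e)_{e\in B}$ and centers $\pm x_B$ (cf.\ \cite[Section 7.3]{Zi}). Coning them from the origin gives
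\begin{equation}\label{eq:zono}
[Z]=(1+\iota)\sum_B\eta_B\langle x_B;w_B\rangle,\qquad x_B=\frac12\sum_{e\notin B}\sigma_{B,e}\,w_e,
\end{equation}
where $\eta_B=\sign\det(y_B,w_B)$ and $\sigma_{B,e}=\sign(y_B\cdot w_e)$.

We will prescribe for each $e$ a real vector and a rational \emph{label}. By weak approximation we can choose the $w_e$ in general position, near the real vectors in the real sense and near the labels $2$-adically. Modulo $G_\delta$, we may then replace each $w_e$ in (\ref{eq:zono}) by its label, keeping the signs $\eta_B$ and $\sigma_{B,e}$.

\emph{Slabs.} Identify a vector $w$ with the affine function $y\mapsto w\cdot(1,y)$ on $\R^{n-1}$. A \emph{slab} $U=\{0<t<\theta\}$ with label $a_U$ supplies two indices. Its lower wall has function $t$ and label $a_U$, and its upper wall has function $t-\theta$ and label $-a_U$. We will choose a family of slabs in which any $n-1$ of the functions $t$ have independent linear parts, and no point lies on $n$ walls.

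If $B$ contains both walls of a slab, its labels are dependent and its term vanishes. Otherwise $B$ selects one wall from each slab in a set $J$ of $n-1$ slabs. These walls meet at a point $y$, and we take $y_B=(1,y)$. The signs for such $B$ are stable under small real perturbations. The sign $\eta_B$ is the sign $\eta_J$ of the determinant of the linear parts. The term of $B$ becomes
\begin{equation}\label{eq:term}
\eta_J\,(-1)^{\nu}\,\Bigl\langle\;\frac12\sum_{U\in J}a_U+\sum_{U\ni y}a_U\;;\;(a_U)_{U\in J}\Bigr\rangle,
\end{equation}
where $\nu$ is the number of upper walls in $B$. In particular, the $2^{n-1}$ terms belonging to $J$ cancel if none of their points $y$ lies in a slab.

\emph{Clusters.} Write $z$ as a sum of terms $\pm[\Pi]$. Suppose that $\Pi$ has center $c$ and edges $a_1,\dots,a_n$. To this term assign a point $o\in\R^{n-1}$ and linear forms $h_0,\dots,h_n$ with $h_1+\dots+h_n=0$. Make these choices generically. Then any $n-1$ of all the forms are independent, and $n$ of the hyperplanes $h_i(y-o)=0$ have a common point only if they belong to the same term. This is possible because a set of hyperplanes with at most $n-1$ from each term is subject to no constraint.

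The \emph{cluster} of $\Pi$ consists of the slabs $U_i=\{0<t_i<\theta\}$ for $0\leq i\leq n$, where
$$t_0=h_0(y-o)+\frac\theta2,\qquad t_i=h_i(y-o)+\frac\theta{2n}\quad(1\leq i\leq n).$$
Give $U_i$ the label $a_i$ for $i\geq1$, and give $U_0$ the label $c-\frac12\sum a_i$. Scale $h_0$ down until $U_0$ contains every point that lies in the closures of $n-1$ of $U_1,\dots,U_n$. By homogeneity this condition does not depend on $\theta$. Then take $\theta$ so small that $n$ closed slabs have a common point only if they belong to one cluster.

If $J$ meets two clusters or contains a slab $U_0$, its points $y$ lie in no other closed slab, and its terms cancel. Otherwise $J=\{U_j:1\leq j\leq n,\ j\neq i\}$ in some cluster. All its points lie in $U_0$ and satisfy $t_i=\theta/2-\nu\theta$. So they lie on no further wall, and exactly the one with $\nu=0$ lies in $U_i$. Since $h_1+\dots+h_n=0$, we have $\eta_J=(-1)^{i-1}\eta$ for a sign $\eta$ that depends only on the cluster. By (\ref{eq:term}), the cluster contributes
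$$\eta\sum_{i=1}^n(-1)^{i-1}\Bigl(\langle c+\tfrac12a_i;a_1,\dots,\widehat{a_i},\dots,a_n\rangle-\langle c-\tfrac12a_i;a_1,\dots,\widehat{a_i},\dots,a_n\rangle\Bigr).$$
This is the signed sum of the pyramids over the facets of $\Pi$, and it equals $\eta\sign\det(a_1,\dots,a_n)[\Pi]$. Exchanging the labels $a_1$ and $a_2$ if necessary gives the sign we want. Thus (\ref{eq:zono}) is congruent to $(1+\iota)z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}(2)]
For $n=1$ take a segment. For odd $n\geq3$, let $X=\conv(0,e_1,\dots,e_{n-1})+[0,e_n]$, so that $D(X)=n$. By Lemmas~\ref{lem:cyl} and~\ref{lem:zono} there is a zonotope $Z$ with
$$[Z]\equiv[X]+\iota[X]=[X]-\rho[X]\pmod{G_{1/4}}.$$
Taking determinants gives $|D(Z)-2n|_2\leq1/4$, so $|D(Z)|_2=1/2$. The class $[X]-\rho[X]$ is represented by a chain with integer vertices. Its reduction at $\Oo^n$ vanishes, because $\rho$ is the identity modulo $2$. Proposition~\ref{prop:criterion}(1) gives $[Z]\in G_{1/2}$. Hence $\|Z\|_2=|D(Z)|_2$, and $m(Z)$ is odd. Now apply Theorem~\ref{thm:main}(2).
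\end{proof}

\section{Unions of boxes}

Theorem~\ref{thm:sym} shows that Mead's divisibility does not extend from cubes to zonotopes. It does extend in the direction taken in the plane by Stein and Praton.

\begin{thm}\label{thm:boxes}
Let $P\subset\R^n$ be a finite union of boxes with edges parallel to the coordinate axes. Then the number of simplices in any equidissection of $P$ is a multiple of $n!$.
\end{thm}

\begin{proof}
Scale so that each of the $m$ simplices has determinant $1$. Fix a prime $p$ and take $K=\R$. We must show that $\vol(P)=m/n!$ lies in $\Oo$. Cut $P$ into boxes $\prod[a_i,a_i']$, and let $\mu$ be the sum of their signed corner measures $\bigotimes_i(\delta_{a_i'}-\delta_{a_i})$. Then $\vol(P)=\int y_1\cdots y_n\,d\mu$. Any function that omits one of the variables has integral $0$.

Consider a ball $b$ with chart $y\mapsto(x_i+r_iy_i)_i$, and let $B_i=\{y\in\R:|y-x_i|<|r_i|\}$. In this chart, the coordinate flag $\Ff$ colors a point by the position of the last entry of largest absolute value in $(1,y_1,\dots,y_n)$. The oriented box from $0$ to $y$ is the signed sum of $n!$ simplices, one for each order of changing the coordinates. Such a simplex receives all the colors exactly when every $|y_i|\geq1$ and the coordinates are changed in increasing lexicographic order of $(|y_i|,i)$. It then contributes $1$. Every box is an alternating sum of oriented boxes based at $x$, so
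$$\deg_\Ff(\red_b[P])=\int\prod_i(1-\one_{B_i})\,d\mu=(-1)^n\mu(B_1\times\dots\times B_n).$$
By Lemma~\ref{lem:size}, this number is $0$ whenever $\prod|r_i|>1$.

On a finite subset of $\R$, the identity function is a constant plus a sum of terms $c\one_B$, where $B=\{y:|y-x|<|r|\}$ and $|c|\leq|r|$. To see this, let $|r|$ be the diameter of the set, split the set into its classes under $|y-y'|<|r|$, subtract a representative on each class, and continue inside each class. Expand each factor of $y_1\cdots y_n$ in this way on the support of $\mu$. Then $\vol(P)$ becomes a sum of terms $c_1\cdots c_n\,\mu(B_1\times\dots\times B_n)$. Those with $\prod|r_i|>1$ vanish, and the others lie in $\Oo$.
\end{proof}

\section{The plane}

The hypothesis $n\geq3$ entered Theorem~\ref{thm:main} only through the Hurewicz theorem. It cannot be dropped, because in the plane a boundary can be null-homologous without being null-homotopic.

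\begin{prop}\label{prop:plane}
There is a convex lattice polygon $P$ with $m(P)$ odd that has no equidissection into an odd number of triangles.
\end{prop}

\begin{proof}
Let $a,b,c,d$ be the four points of $\mathbb F_2^2$. Perturb a large convex decagon so that its vertices are integral and reduce modulo $2$, in cyclic order, to
$$b,\ c,\ a,\ b,\ d,\ a,\ c,\ b,\ a,\ d.$$
This loop traverses each of its edges once in each direction. So $[P]$ has zero reduction at $\Oo^2$, and $[P]\in G_{1/2}$ by Proposition~\ref{prop:criterion}(1). In particular $D(P)$ is even. The two neighbors of any vertex differ modulo $2$. Hence, after adding $2e_1$ or $2e_2$ to one vertex if necessary, we have $D(P)\equiv2\pmod4$. Then $m(P)$ is odd.

Suppose that $P$ has an odd equidissection. Take $K=\R$, and let $\pi$ be the reduction at $\Oo^2$. Every triangle has size $1/2$, so its vertices have collinear images by Lemma~\ref{lem:size}. Let $\Gamma$ be the point--line incidence graph of $\PP^2(\kappa)$. Map each edge $xy$ of the dissection to the path from $\pi(x)$ to $\pi(y)$ through the line joining them, or to a constant path if $\pi(x)=\pi(y)$.

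The star of a line in $\Gamma$ is a tree. So whenever $x,y,z$ have collinear images, the paths for $xy$ and $yz$ compose to a path homotopic to the one for $xz$. It follows that the boundary of every triangle maps to a null-homotopic loop, and hence so does $\partial P$. But the image of $\partial P$ is homotopic to the loop displayed above. That loop never backtracks in $\Gamma$, since no three of $a,b,c,d$ are collinear. This is a contradiction.
\end{proof}

\section{Topological and arithmetic tools}\label{sec:tools}

We collect here the standard results used above. The first two are Theorems 4.32 and 2C.1 of \cite{Hat}, the second in the form given by its proof.

\begin{thm}[Hurewicz]
If $X$ is $(k-1)$-connected and $k\geq2$, then the natural map $\pi_k(X)\to H_k(X;\Z)$ is an isomorphism.
\end{thm}

\begin{thm}[Simplicial approximation]
Let $f$ be a continuous map from a finite simplicial complex to a simplicial complex. After sufficiently many barycentric subdivisions of the source, there is a simplicial map that sends each vertex $v$ to a vertex of the smallest simplex containing $f(v)$.
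\end{thm}

We use three facts about absolute values. The $p$-adic absolute value extends to a non-archimedean absolute value on $\R$, for instance through an embedding of $\R$ in an algebraic closure of $\Q_p$. The ring $\Z[1/p:p\in S]$ is dense in $\prod_{p\in S}\Q_p$ for finite $S$, by the Chinese remainder theorem. Finally, $\Q$ is dense in $\R\times\Q_2$ (weak approximation).

\begin{lemma}\label{lem:dense}
Let $q$ be a positive integer, $h=\lfloor q^{1/n}\rfloor$ and $a=(1,h,\dots,h^{n-1})$. Every point of $\R^n$ is within $n/h$, in each coordinate, of a point of $\Z^n+\Z\,a/q$.
\end{lemma}

\begin{proof}
Start with the real number $t=0$. For $i=0,\dots,n-1$ in turn, increase $t$ by less than $q/h^i$ so that $th^i/q$ agrees modulo $1$ with the corresponding coordinate of the given point. Each step changes every earlier coordinate of $ta/q$ by at most $1/h$. Finally round $t$ to an integer. This changes every coordinate by at most $h^{n-1}/q\leq1/h$.
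\end{proof}

\begin{thebibliography}{Mo90}

\bibitem[An]{An} L. Anderson, Homotopy sphere representations for matroids, arXiv:0903.2773.

\bibitem[AR]{AR} A. Ash and L. Rudolph, The modular symbol and continued fractions in higher dimensions, \emph{Invent. Math.} 55 (1979), 241--250.

\bibitem[BN]{BN} B. M. Bekker and N. Yu. Netsvetaev, Generalized Sperner lemma and subdivisions into simplices of equal volume, \emph{J. Math. Sci.} 91 (1998), 3492--3498.

\bibitem[Bj]{Bj} A. Bj\"orner, On the homology of geometric lattices, \emph{Algebra Universalis} 14 (1982), 107--128.

\bibitem[Br]{Br} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 21 (1988), 653--663.

\bibitem[Had]{Had} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.

\bibitem[HS]{HS} A. W. Hales and E. G. Straus, Projective colorings, \emph{Pacific J. Math.} 99 (1982), 31--43.

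\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[KS]{KS} E. A. Kasimatis and S. K. Stein, Equidissections of polygons, \emph{Discrete Math.} 85 (1990), 281--294.

\bibitem[Kr]{Kr} D. Krachun, A proof of Stein's equidissection conjecture, arXiv:2611.20240.

\bibitem[Me]{Me} D. G. Mead, Dissection of the hypercube into simplexes, \emph{Proc. Amer. Math. Soc.} 76 (1979), 302--304.

\bibitem[Mo70]{Mo70} P. Monsky, On dividing a square into triangles, \emph{Amer. Math. Monthly} 77 (1970), 161--164.

\bibitem[Mo90]{Mo90} P. Monsky, A conjecture of Stein on plane dissections, \emph{Math. Z.} 205 (1990), 583--592.

\bibitem[OS]{OS} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, \emph{Invent. Math.} 56 (1980), 167--189.

\bibitem[Pr]{Pr} I. Praton, Cutting polyominos into equal-area triangles, \emph{Amer. Math. Monthly} 109 (2002), 818--826.

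\bibitem[Ru12]{Ru12} D. Rudenko, On equidissection of balanced polygons, arXiv:1206.4591.

\bibitem[Ru14]{Ru14} D. Rudenko, A property of trivalent graphs related to equidissections, arXiv:1411.0285.

\bibitem[St89]{St89} S. Stein, Equidissections of centrally symmetric octagons, \emph{Aequationes Math.} 37 (1989), 313--318.

\bibitem[St99]{St99} S. Stein, Cutting a polyomino into triangles of equal areas, \emph{Amer. Math. Monthly} 106 (1999), 255--257.

\bibitem[St00]{St00} S. Stein, A generalized conjecture about cutting a polygon into triangles of equal areas, \emph{Discrete Comput. Geom.} 24 (2000), 141--145.

\bibitem[Zi]{Zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}
\end{document}
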